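\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}

\title{Minimax estimation in elliptic systems with noisy coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear elliptic systems describe electrical networks, composite materials and flow in porous media. Their coefficients are often known only through noisy measurements. If each coefficient is measured once, with an error which is not small, then the coefficients cannot be recovered and solving the measured system gives an inconsistent answer. We determine when the true answer can nevertheless be estimated. The coefficients are arbitrary numbers in $[1,\Lambda]$, with no smoothness or stationarity, and the errors are Gaussian with a fixed variance. On any network, an effective resistance can be estimated consistently if and only if the largest share of the energy which one edge can carry tends to zero. On a lattice with $N$ sites in any dimension, the minimax risk for the effective conductivity, and for the whole solution operator, is
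\[
\exp\Big\{-\Big(\log\frac{\sqrt\Lambda+1}{\sqrt\Lambda-1}+o(1)\Big)\frac{\log N}{\log\log N}\Big\}.
\]
The estimator adds imaginary noise to the data and runs a few steps of the Chebyshev iteration. The rate improves to a power of $N$ for two-phase media and for several non-Gaussian error distributions.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider the linear system
\begin{equation}
B^T\diag(a)B\,u=f,\label{system}
\end{equation}
where the matrix $B$ and the vector $f$ are known, and the coefficients $a_e$ are unknown numbers in an interval $[1,\Lambda]$. Each coefficient is observed once, in the form
\begin{equation}
Y_e=a_e+\sigma\varepsilon_e,\qquad \varepsilon_e\stackrel{iid}{\sim}N(0,1).\label{data}
\end{equation}
One example is a resistor network. There $B$ is the incidence matrix of a graph and $a_e$ is the conductance of the edge $e$. If $f$ sends a unit current from one vertex to another, then $f^Tu$ is the effective resistance between them. A second example is the finite difference form of the equation $-\mathrm{div}(a\nabla u)=f$ on a grid with $N$ sites. Then $Y$ is a noisy image of a medium, and one wants its effective conductivity or its solution operator. Computations of this kind are the purpose of digital rock physics \citep{andra}. Such media may vary from one pixel to the next, so that averaging neighboring pixels destroys the structure on which the answer depends.

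If $\sigma$ is small, one can solve \eqref{system} with $Y$ in place of $a$. Since inversion is nonlinear, the result has a bias, which does not go away as the system grows. \citet{etter1,etter2} studied this problem for general noisy matrices, with graph and grid Laplacians as leading examples. They shrink the noisy inverse, in the manner of James and Stein, and prove that this lowers the mean squared error. Their assumptions on the noise are very weak, but their results are comparisons with the plug-in solution and do not show that the error can be made to vanish. \citet{lolas} obtained optimal shrinkage for functions of a large symmetric matrix observed in dense matrix noise. \citet{adams} estimated Chebyshev polynomials of a noisy matrix without bias, using many independent copies of it.

Minimax rates are known when the coefficient is smooth. \citet{trillos} and \citet{chaubet} obtained them for the eigenvalues and eigenfunctions of a weighted Laplacian whose weight is a sampling density with at least two derivatives. The estimators of \citet{chaubet} start from a consistent estimate of the weight and, for eigenvalues, correct it by a Taylor expansion. This approach to smooth functionals goes back to \citet{ink}. The general theory of \citet{kz} also needs the noise to be small in the norm in which the functional is smooth. For \eqref{system} that is the supremum norm, and the requirement becomes $\sigma^2\log N\to0$. A different line of work computes the homogenized coefficient of a stationary random medium which is observed without error; see \citet{mourrat}.

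Without any consistent estimate of $a$, the available theory concerns separable functionals $N^{-1}\sum_e\phi(a_e)$. They are estimated through polynomial approximation, and lower bounds come from priors with matching moments \citep{lns,cailow,wuyang}. The effective resistance of a chain is of this form. On a general network, and on lattices of dimension two or more, every edge interacts with every other edge. To our knowledge it has been open whether consistent estimation is possible there at a fixed noise level.

In this paper we answer this question for every system of the form \eqref{system}, and we find the minimax rate on lattices, including the constant in the exponent. The upper bounds combine polynomial approximation with the device of \citet{stefanski} of adding imaginary noise. The main step is a variance bound in terms of the influence of a single edge, which does not involve the size of the system. In the lower bound, moment matching produces an exponentially small effect from each part of the medium, and interactions could cancel these effects. We show that they all have the same sign, using a local form of the spectral representation of \citet{bergman} and \citet{golden}. Crack-shaped perturbations then give the exact exponent.

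Section 2 sets up the notations, the model and the estimator. Section 3 states the main results, and Section 4 treats two-phase media and other error distributions. The theorems are proved in Section 5, using four lemmas which are proved in Section 6.

\section{Notations, model assumption and the estimator}

We write $\|x\|_p$ for the unnormalized $\ell^p$ norm of a vector, $\|x\|=\|x\|_2$, and $\|A\|$ for the spectral norm of a matrix. Transposes are taken without complex conjugation. The Chebyshev polynomials are $T_k(\cos\theta)=\cos k\theta$. The integral of $F$ with respect to a measure $\pi$ is $\pi(F)$. Letters $c,C,C_1,C_2$ denote positive constants which depend only on $\Lambda$ and, on a lattice, on its dimension. The numbers $\Lambda>1$ and $\sigma>0$ are known, and we put
\[
\alpha=\frac{\Lambda+1}2,\qquad\beta=\frac{\Lambda-1}2,\qquad q=\frac{\sqrt\Lambda-1}{\sqrt\Lambda+1},\qquad\kappa=\log\frac1q .
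\]

A \emph{system} consists of a finite set $\cE$ of edges, a subspace $\cH$ of $\mathbb R^{\cE}$ and a unit vector $g\in\cH$. Let $\Pi$ be the orthogonal projection on $\cH$. For $a\in[1,\Lambda]^{\cE}$, the operator $A_a=\Pi\,\diag(a)$ on $\cH$ is symmetric with spectrum in $[1,\Lambda]$. Define
\begin{equation}
v_a=A_a^{-1}g,\qquad F(a)=g^Tv_a=\max_{v\in\cH}\Big\{2g^Tv-\sum_ea_ev_e^2\Big\}\in[1/\Lambda,1].\label{F}
\end{equation}
To recover \eqref{system}, let $\cH$ be the range of $B$, let $u_1$ be a solution for $a\equiv1$, scale $f$ so that $f^Tu_1=1$, and take $g=Bu_1$. Then $v_a=Bu$ and $F(a)=f^Tu$. For a network, $F(a)$ is the effective resistance divided by its value at $a\equiv1$. Known edge weights of any size can be absorbed in $B$. The minimax risk and the \emph{influence} of the system are
\[
\cR=\inf_{\hat F}\max_{a\in[1,\Lambda]^{\cE}}\E_a|\hat F-F(a)|,\qquad
\iota=\max_{a\in[1,\Lambda]^{\cE}}\max_{e\in\cE}v_a(e)^2 .
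\]
The total energy is $\sum_ea_ev_a(e)^2=F(a)$. Thus, up to a factor depending on $\Lambda$, $\iota$ is the largest share of it which a single edge can carry.

The \emph{lattice} has vertex set $\mathbb Z_m^d$ with $m\geq4$ and $N=m^d$. Its edge $(x,j)$ joins $x$ to $x+\mathbf e_j$, and $\nabla u(x,j)=u(x+\mathbf e_j)-u(x)$. Let $\cG$ be the range of $\nabla$ and $\Gamma$ the orthogonal projection on $\cG$. Let $h$ equal $N^{-1/2}$ on the edges of direction $1$ and zero on the others, so that $h$ is a unit vector orthogonal to $\cG$. The effective conductivity and the solution operator are
\[
\bar a=\min_{w\in\cG}\sum_ea_e(h_e+w_e)^2\in[1,\Lambda],\qquad G_a=\big(m^2\nabla^T\diag(a)\nabla\big)^{-1},
\]
the latter acting on functions of mean zero. It discretizes the inverse of $-\mathrm{div}(a\nabla\,\cdot)$ on the unit torus. We write $\cR_{\rm eff}$ for the minimax risk of estimating $\bar a$ in absolute error, and $\cR_{\rm op}$ for that of estimating $G_a$ in spectral norm. By \eqref{F}, $1/\bar a$ is the functional $F$ of the system $\cH=\cG\oplus\mathbb Rh$, $g=h$.

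We now define the estimator. Write $a=\alpha-\beta b$ with $b\in[-1,1]^{\cE}$, and let $M_z=\Pi\,\diag(z)\Pi$ for $z\in\mathbb C^{\cE}$. Then $A_a=\alpha-\beta M_b$ on $\cH$. The Fourier series of the Poisson kernel gives, for $s\geq0$ and $x\in[-1,1]$,
\begin{equation}
\frac1{\alpha+s-\beta x}=\frac{1+2\sum_{k\geq1}q_s^kT_k(x)}{\sqrt{(1+s)(\Lambda+s)}},\qquad
q_s=\frac{\sqrt{\Lambda+s}-\sqrt{1+s}}{\sqrt{\Lambda+s}+\sqrt{1+s}}.\label{cheb}
\end{equation}
Note that $q_0=q$ and that $q_s$ is decreasing in $s$. For an integer $D\geq1$ let $p_D=\Lambda^{-1/2}(1+2\sum_{k=1}^Dq^kT_k)$. Since $\|M_b\|\leq1$ and $2q/(1-q)=\sqrt\Lambda-1$, we have on $\cH$
\begin{equation}
\|p_D(M_b)-A_a^{-1}\|\leq q^D.\label{bias}
\end{equation}
Draw standard normal variables $\varepsilon'_e$, independent of each other and of the data, and put
\begin{equation}
Z_e=\frac{\alpha-Y_e+\ii\sigma\varepsilon_e'}{\beta},\qquad \hat F_D=\mathrm{Re}\;g^Tp_D(M_Z)g.\label{est}
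\end{equation}
By the Chebyshev recurrence, computing $\hat F_D$ takes $D$ applications of $\Pi$, that is, $D$ solves with the known matrix $B^TB$. On the lattice this is $O(DN\log N)$ operations. Replacing $\hat F_D$ by its conditional expectation given $Y$ removes the randomization and does not increase the risk.

\section{Main results}

The first theorem characterizes the systems for which consistent estimation is possible.

\begin{theorem}\label{thm1}
Fix $\Lambda$ and $\sigma$. Every system satisfies $\cR\geq\min(\beta,\sigma)\,\iota/(4\alpha)$. For every $\epsilon>0$ there is $\iota_0>0$, depending only on $\epsilon$, $\Lambda$ and $\sigma$, such that every system with $\iota\leq\iota_0$ satisfies
\begin{equation}
\cR\leq\exp\Big\{-(\kappa-\epsilon)\frac{\log(1/\iota)}{\log\log(1/\iota)}\Big\}.\label{general}
\end{equation}
This bound is achieved by $\hat F_D$ for a suitable $D$. In particular, along any sequence of systems, $\cR\to0$ if and only if $\iota\to0$.
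\end{theorem}

\begin{remark}
The condition is often easy to check, and any upper bound for $\iota$ may be used to choose $D$. Take two vertices of a connected graph, and let $R_1$ be the resistance between them when $a\equiv1$. Under a unit current, the voltage across an edge is at most $R_1$ by the maximum principle. It is also at most $1$, because no edge carries more than the total current. Hence $\iota\leq\min(R_1,1/R_1)$. So on arbitrary graphs the effective resistance can be estimated with vanishing relative error whenever $R_1\to0$ or $R_1\to\infty$.
\end{remark}

The next theorem gives the rate on lattices. Here the noise level may depend on $m$.

\begin{theorem}\label{thm2}
Fix $d\geq1$ and $\Lambda$, let $m\to\infty$, and let $\cR_*$ be either $\cR_{\rm eff}$ or $\cR_{\rm op}$. If $\sigma^2\log N\to\infty$ and $\log\sigma=o(\log N)$, then
\begin{equation}
\cR_*=\exp\Big\{-(\kappa+o(1))\frac{\log N}{\log(\sigma^2\log N)}\Big\}.\label{exact}
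\end{equation}
If $\sigma\geq N^\delta$ for some fixed $\delta>0$, then $\liminf\cR_*>0$.
\end{theorem}

\begin{remark}
For $d=1$, the system defining $1/\bar a$ has $\iota=1/N$. Hence \eqref{general} is the best possible bound in terms of $\iota$. The number $q$ is the convergence factor of the Chebyshev iteration at condition number $\Lambda$. Formula \eqref{exact} says that the data are worth about $\log N/\log(\sigma^2\log N)$ steps of that iteration, whatever the dimension.
\end{remark}

\begin{remark}
For $\sigma\geq1$, consistent estimation on the lattice is possible exactly when $\sigma=N^{o(1)}$. In contrast, the plug-in estimator fails at every fixed $\sigma$. Indeed, let $a\equiv1$ and truncate the observations to $[1,\Lambda]$. The plug-in value of $\bar a$ is at least the harmonic mean of the truncated observations in direction $1$, and this converges to a constant larger than one.
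\end{remark}

\begin{remark}
When $\sigma^2\log N$ stays bounded, inequality \eqref{upper} below, with $D$ a small multiple of $\log N$, bounds both risks by a negative power of $N$. We do not determine the best power in that regime.
\end{remark}

\section{Extension}

The method applies beyond \eqref{data}. Let the $a_e$ belong to a known subset of $[1,\Lambda]$, and let the $Y_e$ be independent, with the law of $Y_e$ a known function of $a_e$. Minimax risks now refer to this model, while $\iota$ keeps its meaning. Assume that there are $\tau\geq1$ and real functions $\mu_k$ such that
\begin{equation}
\E_a\,\mu_k(Y_e)=b_e^k,\qquad|\mu_k|\leq\tau^k,\qquad k\geq1.\label{U}
\end{equation}
Given the data, draw independent angles $\theta_e$ whose densities with respect to the uniform distribution are
\begin{equation}
1+2\sum_{k\geq1}(5\tau)^{-k}\mu_k(Y_e)\cos k\theta,\qquad\text{and put}\quad Z_e=5\tau\exp(\ii\theta_e).\label{circle}
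\end{equation}
These densities lie between $1/2$ and $3/2$, and $\E_aZ_e^k=b_e^k$ for all $k$. We use this $Z$ in the estimator $\hat F_D$.

\begin{theorem}\label{thm3}
Under \eqref{U}, every system satisfies $\cR\leq C\iota^{c/\log(2\tau)}$. On the lattice, $\cR_{\rm eff}$ and $\cR_{\rm op}$ are at most $CN^{-c/\log(2\tau)}$.
\end{theorem}

Condition \eqref{U} holds in the following three cases.

\emph{Case 1: two phases.} Let $a_e\in\{1,\Lambda\}$ in \eqref{data}, so that $b_e=\pm1$, and let $p=\mathrm P(|\varepsilon_e|\leq\beta/\sigma)$. Take $\mu_k=1$ for even $k$ and $\mu_k(y)=\mathrm{sign}(\alpha-y)/p$ for odd $k$. Then $\tau=1/p\leq C(1+\sigma)$.

\emph{Case 2: multiplicative errors.} Let $Y_e=a_e\xi_e$, where $0\leq\xi_e\leq L$ and $\E\xi_e=1$. Take $\mu_k(y)=\beta^{-k}\sum_j\binom kj\alpha^{k-j}(-y)^j/\E\xi_e^j$. Since $\E\xi_e^j\geq1$, we may use $\tau=(\alpha+\Lambda L)/\beta$.

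\emph{Case 3: ordinary smooth errors.} Let the errors be additive, with a characteristic function bounded below in modulus by a multiple of $(1+|t|)^{-r}$ for some integer $r$, as for the Laplace distribution. Write $(\alpha-Y_e)/\beta=b_e+\xi_e$. Let $f_k(x)$ be $x^k$ times a fixed smooth function which equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Take for $\mu_k(y)$ the inverse Fourier transform of $\hat f_k(t)/\E e^{\ii t\xi_e}$, evaluated at $(\alpha-y)/\beta$. It has mean $f_k(b_e)=b_e^k$ and is bounded by a multiple of $k^{r+2}2^k$.

For two-phase media, the dependence of the exponent on the noise level in Theorem \ref{thm3} has the right order.

\begin{theorem}\label{thm4}
Let $d\geq2$ and $a_e\in\{1,\Lambda\}$ in \eqref{data}. There is $\sigma_0$, depending only on $d$ and $\Lambda$, such that for every fixed $\sigma\geq\sigma_0$ and all sufficiently large $m$,
\[
N^{-C/\log\sigma}\leq\cR_{\rm eff}\leq N^{-c/\log\sigma}.
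\]
\end{theorem}

\begin{remark}
Case 2 includes the model in which each conductance is revealed with probability $p$ and is missing otherwise. The rate is then a power of $N$ for every fixed $p>0$, even when the revealed edges do not percolate.
\end{remark}

\section{Proofs}

For $K\geq1$ and $\omega>0$, call a vector $g\in\cH$ \emph{$(K,\omega)$-spread} if
\[
\|M_z^jg\|_4\leq\omega^{1/4}(K\|z\|_\infty)^j\qquad\text{for all }j\geq0\text{ and }z\in\mathbb C^{\cE}.
\]
The lower bounds on lattices use the following inequality. Let $F$ take its values in an interval of length at most $\Lambda$. Let $\pi_0,\pi_1$ be priors, and let $\mathrm{TV}$ be the total variation distance between the corresponding marginal laws of $Y$. An estimator may be truncated to that interval, and then its two marginal means differ by at most $\Lambda\,\mathrm{TV}$. Hence
\begin{equation}
2\cR\geq|\pi_1(F)-\pi_0(F)|-\Lambda\,\mathrm{TV}.\label{two}
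\end{equation}
Suppose that the informative part of the data consists of at most $N$ independent blocks, each with chi-square divergence at most $\chi^2\leq1/N$. Then $\mathrm{TV}\leq\frac12\{(1+\chi^2)^N-1\}^{1/2}\leq(N\chi^2)^{1/2}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $a$ and $e$ with $v_a(e)^2=\iota$. Let $a'$ be obtained by adding $s$ to $a_e$, where $|s|=\min(\beta,\sigma)$ and the sign is such that $a'_e\in[1,\Lambda]$. Let $y$ be the projection on $\cH$ of the indicator of $e$. Then $A_{a'}=A_a+syy^T$, and the Sherman--Morrison formula gives
\[
F(a)-F(a')=\frac{s\,v_a(e)^2}{1+s\,y^TA_a^{-1}y}.
\]
The denominator is positive because $A_{a'}$ is positive definite, and it is at most $1+\beta=\alpha$. The laws of $Y$ under $a$ and $a'$ are within total variation distance $1/2$. Le Cam's two-point bound gives $\cR\geq|F(a)-F(a')|/4\geq|s|\iota/(4\alpha)$.

Now fix $\eta\in(0,1/2)$. By Lemma \ref{spread}, $g$ is $(K,4\alpha^2\iota^{1-\eta})$-spread with $K=K(\eta,\Lambda)$. By \eqref{bias} and Lemma \ref{variance},
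\[
\E_a|\hat F_D-F(a)|\leq q^D+2\alpha\,\iota^{(1-\eta)/2}\big\{9K(1+\sigma\sqrt{2D}/\beta)\big\}^D .
\]
Put $\ell=\log(1/\iota)$ and $D=\lfloor(1-2\eta)\ell/\log\ell\rfloor$. As $\ell\to\infty$, the logarithm of the second term is at most
\[
-\tfrac12(1-\eta)\ell+\tfrac12D\log D+O(D)\leq-\tfrac12\eta\ell+o(\ell),
\]
where the remainders depend only on $\eta$, $\Lambda$ and $\sigma$. Since $q^D=e^{-o(\ell)}$, the risk is at most $2q^D$ for large $\ell$. Taking $\eta$ small proves \eqref{general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The operator $m^2\nabla^T\nabla$ on functions of mean zero has a real orthonormal eigenbasis $(\psi_k)$ of sines and cosines, with amplitudes at most $(2/N)^{1/2}$. The eigenvalue at the frequency $\xi\in\mathbb Z^d\setminus\{0\}$, $|\xi_j|\leq m/2$, is $4m^2\sum_j\sin^2(\pi\xi_j/m)\geq16\|\xi\|^2$. Denote the eigenvalues by $\lambda_k$. The vectors $g_k=m\lambda_k^{-1/2}\nabla\psi_k$ form an orthonormal basis of $\cG$, and $\|g_k\|_\infty^2\leq2/N$. Take $\cH=\cG$. If $u=G_a\psi_l$, then $A_a\nabla u=\nabla\psi_l/\lambda_l$, and $\psi_k^Tu=m^2(\nabla\psi_k)^T\nabla u/\lambda_k$. Therefore
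\begin{equation}
\psi_k^TG_a\psi_l=(\lambda_k\lambda_l)^{-1/2}g_k^TA_a^{-1}g_l.\label{green}
\end{equation}

\emph{Upper bound.} By Lemma \ref{lattice}, $\Gamma$ has norm at most $C$ on $\ell^4$. So does $\Gamma+hh^T$, because $\|h\|_4\|h\|_{4/3}=1$. A unit vector satisfies $\|g\|_4^4\leq\|g\|_\infty^2$. Hence $h$ is $(C,2/N)$-spread in $\cG\oplus\mathbb Rh$, and every $g_k$ is $(C,2/N)$-spread in $\cG$.

Estimate $\bar a$ by the reciprocal of $\hat F_D$ truncated to $[1/\Lambda,1]$. The error is at most $\Lambda^2|\hat F_D-F(a)|$. To estimate $G_a$, replace $g_k^TA_a^{-1}g_l$ in \eqref{green} by $\mathrm{Re}\,g_k^Tp_D(M_Z)g_l$ if $\lambda_k,\lambda_l\leq q^{-2D}$, and by zero otherwise. At most $Cq^{-dD}$ indices are kept. Since $\|A_a^{-1}\|\leq1$ and $\lambda_k\geq1$, discarding the other entries costs at most $2q^D$ in spectral norm. Replacing $A_a^{-1}$ by $p_D(M_b)$ costs at most $q^D$, by \eqref{bias}. We bound the spectral norm of the remaining random error by its Frobenius norm, and apply Lemma \ref{variance} to each entry. Absorbing $q^{-dD}$ in $C^D$, we obtain for both risks and every $D\geq1$
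\begin{equation}
\cR_*\leq Cq^D+N^{-1/2}\big\{C(1+\sigma\sqrt D)\big\}^D.\label{upper}
\end{equation}

Let $L=\log(\sigma^2\log N)$ and $D_N=(\log N)/L$. Under the assumptions for \eqref{exact}, $L\to\infty$ and $D_N\to\infty$. Whenever $D/D_N$ tends to a positive constant,
\begin{equation}
\log(\sigma^2D)=L-\log L+O(1)=(1+o(1))L,\qquad D=o(\log N).\label{L}
\end{equation}
Take $D=\lfloor(1-\eta)D_N\rfloor$ with $\eta\in(0,1)$. The second term of \eqref{upper} is then $N^{-\eta/2+o(1)}=o(q^D)$. Letting $\eta\to0$ gives the upper bound in \eqref{exact}.

\emph{Lower bound.} We consider two systems. The first has $\cH=\cG\oplus\mathbb Rh$ and $g=h$, so that $F=1/\bar a$ and $\cR_{\rm eff}\geq\cR$. The second has $\cH=\cG$ and $g=g_1$, where $\psi_1(x)=(2/N)^{1/2}\cos(2\pi x_1/m)$. There $F=\lambda_1\psi_1^TG_a\psi_1$ by \eqref{green}, so that $\cR_{\rm op}\geq\cR/(4\pi^2)$. In both systems $g$ is supported on the edges of direction $1$ and depends only on $x_1$.

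Fix $\epsilon\in(0,1]$, and let $w$ be the integer given by Lemma \ref{separation}. Choose $\lfloor m/w\rfloor^{d-1}$ disjoint cubes of side $w$ in $\mathbb Z_m^{d-1}$. A \emph{block} is a set
\begin{equation}
S=\{((x_1,x'),1):x'\in U\},\label{block}
\end{equation}
where $x_1\in\mathbb Z_m$ and $U$ is one of these cubes. It consists of $n=w^{d-1}$ parallel edges; for $d=1$ it is a single edge. A \emph{block medium} equals a constant $t_S\in[1,\Lambda]$ on each block $S$ and equals one elsewhere. For such a medium, let $F_S(t)$ be the value of $F$ when $t_S$ is replaced by $t$.

For $D\geq2$, let $\nu_1$ and $\nu_0$ be the laws of $t=\alpha-\beta\cos(i\pi/D)$ when $i$ is uniform on the even, respectively the odd, residues modulo $2D$. Put $\nu=\nu_1-\nu_0$. Summing over the roots of unity gives
\begin{equation}
\int T_k\Big(\frac{\alpha-t}\beta\Big)\nu(dt)=\begin{cases}2,&\text{if $k$ is an odd multiple of $D$,}\\0,&\text{otherwise.}\end{cases}\label{nu}
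\end{equation}
In particular, $\nu_0$ and $\nu_1$ have the same moments of order less than $D$. For $r\in[0,1]$, let $\pi_r$ be the prior under which the $t_S$ are independent with law $(1-r)\nu_0+r\nu_1$. The function $F_S$ does not depend on $t_S$. So the product rule and Lemma \ref{separation} give, for large $m$,
\begin{equation}
\pi_1(F)-\pi_0(F)=\int_0^1\pi_r\Big(\sum_S\nu(F_S)\Big)dr\geq\frac{q_\epsilon^D}{8\Lambda^4}.\label{gap}
\end{equation}

We bound the divergence as in \citet{cailow}. Let $\bar t$ be the common mean of $\nu_0$ and $\nu_1$. The statistic $n^{-1/2}\sum_{e\in S}(Y_e-\bar t)/\sigma$ is sufficient for $t_S$ and has law $N(\mu,1)$, where $\mu=\sqrt n(t_S-\bar t)/\sigma$. Under both priors $\mu$ has mean zero, and $|\mu|\leq\Delta:=2\beta\sqrt n/\sigma$. Let $f_0,f_1$ be the marginal densities of the statistic, $\varphi$ the standard normal density, and $H_k$ the Hermite polynomials. Then $f_j/\varphi=\sum_k\pi_j(\mu^k)H_k/k!$, and $f_0/\varphi\geq e^{-\Delta^2/2}$ by Jensen's inequality. Hence
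\[
\chi^2:=\int\frac{(f_1-f_0)^2}{f_0}\leq e^{\Delta^2/2}\sum_{k\geq D}\frac{4\Delta^{2k}}{k!}\leq4e^{2\Delta^2}\Big(\frac{e\Delta^2}D\Big)^D.
\]

Under the assumptions for \eqref{exact}, $\Delta^2=o(\log N)$, because $n$ is fixed. Take $D=\lceil(1+\eta)D_N\rceil$ with $\eta>0$. By \eqref{L}, $N\chi^2\leq N^{-\eta+o(1)}$, so that $\mathrm{TV}=o(q_\epsilon^D)$. Now \eqref{two} and \eqref{gap} give $\cR\geq cq_\epsilon^D$ for large $m$. Letting $\eta\to0$ and $\epsilon\to0$ completes the proof of \eqref{exact}.

If $\sigma\geq N^\delta$, take $\epsilon=1$ and a fixed $D\geq2$ with $2\delta D>1$. Then $N\chi^2\to0$, while the right side of \eqref{gap} is a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We repeat the two upper bound arguments, using part (ii) of Lemma \ref{variance} instead of part (i), and Lemma \ref{spread} with $\eta=1/2$. For every $D\geq1$ this bounds the risk by $Cq^D+\gamma(C_1\tau)^D$ with $C_1\geq1$. Here $\gamma=\iota^{1/4}$ for a general system and $\gamma=N^{-1/2}$ on the lattice. The same bound holds for $D=0$, since the risks are bounded. Take $D=\lfloor\log(1/\gamma)/\log(C_1\tau/q)\rfloor$. Then the second term is at most $q^D$, and $q^D\leq q^{-1}\gamma^{\kappa/\log(C_1\tau/q)}$.
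\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The upper bound follows from Theorem \ref{thm3} and Case 1. For the lower bound write $a=\Lambda(1-\vartheta x)$, where $\vartheta=1-1/\Lambda$ and $x\in\{0,1\}^{\cE}$, and put $X=\diag(x)$. The minimizing field $v=h+w$ in the definition of $\bar a$ satisfies $\Gamma(1-\vartheta X)v=0$. Thus $v=h+\vartheta\Gamma Xv$, and $\bar a/\Lambda=1-\vartheta h^TXv$. This gives the classical contrast expansion \citep{brown}
\begin{equation}
\bar a/\Lambda=1-\sum_{k\geq1}\vartheta^k(Xh)^T(X\Gamma X)^{k-1}Xh.\label{contrast}
\end{equation}

Let $D=\lceil3\log N/\log\sigma\rceil$ and $\ell=\lceil C_1^D\log N\rceil\geq2D$, where $C_1\geq2$ is chosen below. If $\sigma_0$ is large in terms of $C_1$, then $\ell\leq m$ for large $m$. For $y\in\ell\{0,\ldots,\lfloor m/\ell\rfloor-1\}^d$, let $S_y$ be the row of edges $(y+i\mathbf e_2,1)$, $0\leq i<D$. The number $n_0$ of rows is at least $N(2\ell)^{-d}$. We let $x$ vanish outside the rows.

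Write the restriction of $\Gamma$ to the union of the rows as $\Gamma^0+\Gamma^1$, where $\Gamma^0$ contains the entries within rows. Then $\|\Gamma^0\|\leq1$. Two rows $S_y$ and $S_{y'}$ are at distance at least $|y-y'|/2$ on the torus. So Lemma \ref{lattice} and the Schur test give $\|\Gamma^1\|\leq CD\ell^{-d}\log N$. Since $\|Xh\|^2\leq n_0D/N$, replacing $\Gamma$ by $\Gamma^0$ changes the sum in \eqref{contrast} by at most $C(n_0/N)D^2\ell^{-d}\log N$. After this replacement the sum equals $N^{-1}\sum_yW_y(x)$, where
\[
W_y(x)=\sum_{k\geq1}\vartheta^k\sum_{e_1,\ldots,e_k\in S_y}x_{e_1}\cdots x_{e_k}\,\Gamma(e_1,e_2)\cdots\Gamma(e_{k-1},e_k).
\]
Use $x_e^2=x_e$ to write $W_y$ as a multilinear polynomial. By Lemma \ref{lattice}, all the terms above are nonnegative. Keeping only the term which runs once along the row, we see that the coefficient of $\prod_{e\in S_y}x_e$ is at least $(\vartheta c_d)^D$, where $c_d=2(2d+1)^{-2}$.

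Under $\pi_0$ let the $x_e$ in the rows be independent fair bits. Under $\pi_1$ let the rows be independent, each with density $1+\prod_{e\in S_y}(2x_e-1)$ with respect to $\pi_0$. Every monomial in the variables of a row has the same mean under both priors, except for the full product, whose mean increases by $2^{-D}$. Therefore
\[
|\pi_1(\bar a)-\pi_0(\bar a)|\geq\frac{n_0}N\big\{(\vartheta c_d/2)^D-CD^2\ell^{-d}\log N\big\}\geq C_2^{-D}(\log N)^{-d},
\]
provided that $C_1$ is large enough, because $\ell^{-d}\log N\leq C_1^{-D}$.

The marginal likelihood ratio of one row is $1+\prod_{e\in S_y}\tanh\{\beta(\alpha-Y_e)/\sigma^2\}$. Under $\pi_0$ the factors are independent, and each has second moment at most $\beta^2(\beta^2+\sigma^2)/\sigma^4$. This is at most $1/\sigma$ if $\sigma_0$ is large. Hence $\chi^2\leq\sigma^{-D}\leq N^{-3}$ and $\mathrm{TV}\leq1/N$. Finally, $C_2^{-D}\geq C_2^{-1}N^{-3\log C_2/\log\sigma}$, and $3\log C_2/\log\sigma\leq1/2$ if $\sigma_0$ is large. The result follows from \eqref{two}.
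\end{proof}

\section{Appendix}

The first lemma bounds the random error of the estimator.

\begin{lemma}\label{variance}
Let $g,g'\in\cH$ be $(K,\omega)$-spread, let $D\geq1$, and put $P(z)=g^Tp_D(M_z)g'$.
\begin{enumerate}
\item[(i)] If $Z$ is given by \eqref{est}, then $\E_a|P(Z)-P(b)|^2\leq\omega\{9K(1+\sigma\sqrt{2D}/\beta)\}^{2D}$.
\item[(ii)] If $Z$ is given by \eqref{circle}, then $\E_a|P(Z)-P(b)|^2\leq3\omega(45K\tau)^{2D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial P=(\partial P/\partial z_e)_{e\in\cE}$. Since $M_z$ is symmetric,
\[
\frac{\partial}{\partial z_e}g^TM_z^kg'=\sum_{i+j=k-1}(M_z^ig)_e(M_z^jg')_e .
\]
By H\"older's inequality, this vector has $\ell^2$ norm at most $k\omega^{1/2}(K\|z\|_\infty)^{k-1}$. The absolute values of the coefficients of $T_k$ sum to at most $3^k$, by the Chebyshev recurrence. So those of $p_D$ sum to at most $3^{D+1}$. As $3^{D+1}D\leq9^D$, we get
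\begin{equation}
r\|\partial P(z)\|\leq\omega^{1/2}(9Kr)^D\qquad\text{if }r\geq1\text{ and }\|z\|_\infty\leq r.\label{grad}
\end{equation}

(i) We have $Z=b+\zeta$, where the $\zeta_e$ are independent rotation invariant complex normal variables with $\E|\zeta_e|^2=2\sigma^2/\beta^2$. Expand $P(b+\zeta)=\sum_\gamma c_\gamma\zeta^\gamma$ over multi-indices with $|\gamma|\leq D$. The monomials $\zeta^\gamma$ are orthogonal, and
\[
\E|\zeta^\gamma|^2=\gamma!\,(2\sigma^2/\beta^2)^{|\gamma|}\leq t^{2|\gamma|},\qquad t=\sigma\sqrt{2D}/\beta .
\]
Let $V$ have independent coordinates, uniform on the unit circle. The monomials $V^\gamma$ are orthonormal, so
\[
\E_a|P(Z)-P(b)|^2\leq\sum_{\gamma\neq0}|c_\gamma|^2t^{2|\gamma|}\leq\sum_e\sum_\gamma\gamma_e^2|c_\gamma|^2t^{2|\gamma|}=t^2\,\E\|\partial P(b+tV)\|^2 .
\]
Now apply \eqref{grad} with $r=1+t$.

(ii) The $Z_e$ are independent and $\E_aZ_e^k=b_e^k$, so $\E_aP(Z)=P(b)$. Each $Z_e$ has a density between $1/2$ and $3/2$ on the circle of radius $r=5\tau$. For a polynomial $Q$ in one variable, Parseval's identity gives
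\[
\E_a|Q(Z_e)-Q(0)|^2\leq\frac32\int_0^{2\pi}|Q(re^{\ii\theta})-Q(0)|^2\frac{d\theta}{2\pi}\leq\frac32r^2\int_0^{2\pi}|Q'(re^{\ii\theta})|^2\frac{d\theta}{2\pi}\leq3r^2\,\E_a|Q'(Z_e)|^2 .
\]
The left side is at least the variance of $Q(Z_e)$. By the Efron--Stein inequality, the variance of $P(Z)$ is therefore at most $3r^2\E_a\|\partial P(Z)\|^2$, and \eqref{grad} applies again.
\end{proof}

The influence is defined through real coefficients only. The next lemma shows that it also controls the complex polynomials which occur in the estimator.

\begin{lemma}\label{spread}
For every $\eta\in(0,1)$ there is $K=K(\eta,\Lambda)$ such that, in every system, $g$ is $(K,4\alpha^2\iota^{1-\eta})$-spread.
\end{lemma}

\begin{proof}
Fix $e\in\cE$ and $b\in[-1,1]^{\cE}$. For complex $\lambda$ with $|\lambda|<\alpha/\beta$ put
\[
\phi(\lambda)=\big((\alpha-\beta\lambda M_b)^{-1}g\big)_e=\frac1\alpha\sum_{j\geq0}(\beta\lambda/\alpha)^j(M_b^jg)_e .
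\]
For $\lambda\in[-1,1]$ this is $v_{a'}(e)$ with $a'=\alpha-\beta\lambda b\in[1,\Lambda]^{\cE}$, so $|\phi|\leq\iota^{1/2}$ there. For $|\lambda|\leq\lambda_0:=(1+\alpha/\beta)/2$ we have $|\phi|\leq1/(\alpha-\beta\lambda_0)=2$. Define $\varrho>1$ by $(\varrho+1/\varrho)/2=\lambda_0$. Apply Hadamard's three circles theorem to $\phi((\xi+1/\xi)/2)$ on $1\leq|\xi|\leq\varrho$. It gives $|\phi|\leq2\iota^{(1-\eta)/2}$ on the image of the circle $|\xi|=\varrho^\eta$. This image is an ellipse enclosing the disc of radius $s=\sinh(\eta\log\varrho)$ about zero. By the maximum principle and Cauchy's estimate,
\begin{equation}
|(M_b^jg)_e|\leq2\alpha\,\iota^{(1-\eta)/2}\{\alpha/(\beta s)\}^j.\label{real}
\end{equation}

Now let $\|z\|_\infty\leq1$, and put $b(\theta)=\mathrm{Re}(e^{\ii\theta}z)\in[-1,1]^{\cE}$. The map $z\mapsto(M_z^jg)_e$ is a homogeneous polynomial of degree $j$. So the $j$th Fourier coefficient of $\theta\mapsto(M_{b(\theta)}^jg)_e$ is $2^{-j}(M_z^jg)_e$. Hence \eqref{real} holds for $z$ with an extra factor $2^j$. Since $\|M_z^jg\|\leq1$ and $\|\cdot\|_4^2\leq\|\cdot\|_\infty\|\cdot\|_2$, the lemma follows by homogeneity with $K^2=\max\{1,2\alpha/(\beta s)\}$.
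\end{proof}

We next collect the properties of the lattice projection. Part (i) is a standard Calder\'on--Zygmund estimate; a similar bound is used by \citet{biskup}.

\begin{lemma}\label{lattice}
\begin{enumerate}
\item[(i)] The norm of $\Gamma$ on $\ell^4$ is at most $C$, and $|\Gamma((x,j),(y,k))|\leq C(1+|x-y|)^{-d}$, where $|x-y|$ is the distance on the torus.
\item[(ii)] If $x_1=y_1$, then $\Gamma((x,1),(y,1))\geq0$. If $d\geq2$ and $y=x+\mathbf e_2$, this entry is at least $2(2d+1)^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $(j,k)$ component of $\Gamma$ is a convolution on $\mathbb Z_m^d$. Its multiplier vanishes at frequency zero, and at the other frequencies $\theta\in(2\pi/m)\mathbb Z^d$ it equals
\[
\Sigma(\theta)=\frac{(e^{\ii\theta_j}-1)(e^{-\ii\theta_k}-1)}{\sum_l|e^{\ii\theta_l}-1|^2}.
\]
On $[-\pi,\pi]^d\setminus\{0\}$, the derivatives of order $r$ of $\Sigma$ are $O(|\theta|^{-r})$. Split $\Sigma$ by a smooth periodic partition of unity into pieces supported where $|\theta|$ is of order $2^{-i}$, $i\geq0$. Only the pieces with $2^i\leq Cm$ contribute. By integration by parts, the Fourier coefficients of the $i$th piece are at most $C2^{-id}(1+2^{-i}|x|)^{-d-2}$ for $x\in\mathbb Z^d$. Their first differences obey the same bound with an extra factor $2^{-i}$. By Poisson summation the kernels on $\mathbb Z_m^d$ are the periodizations of these coefficients, and periodization preserves both bounds because $2^i\leq Cm$. Summing over $i$ bounds the kernel by $C(1+|x|)^{-d}$ and its first differences by $C(1+|x|)^{-d-1}$.

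The latter bound implies H\"ormander's condition. An $\ell^2$ bounded operator with this property on a doubling metric measure space is bounded on $\ell^p$ for $1<p\leq2$, with a norm depending only on $p$ and the constants involved \citep[Chapter III]{coifman}. These constants do not depend on $m$. Taking $p=4/3$ and using the symmetry of $\Gamma$ gives the bound on $\ell^4$.

(ii) We may take $x=0$. The column of $\Gamma$ belonging to the edge $(0,1)$ is $\nabla u$, where $u$ has mean zero and $\nabla^T\nabla u=\delta_{\mathbf e_1}-\delta_0$. By uniqueness, $u$ is odd under the reflection $y_1\mapsto1-y_1$. Let $H=\{y:1\leq y_1\leq\lfloor m/2\rfloor\}$. A neighbor of $y\in H$ which lies outside $H$ has the value $-u(y)$ or $0$. Suppose that $\min_Hu<0$, and let $y$ be a minimizer with the smallest $y_1$. Then $u$ is at least $u(y)$ at all neighbors of $y$, and is strictly larger at $y-\mathbf e_1$. This contradicts $\nabla^T\nabla u\geq0$ on $H$. So $u\geq0$ on $H$, and
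\[
\Gamma\big((0,1),((0,y'),1)\big)=2u(1,y')\geq0 .
\]
The equations at $\mathbf e_1$ and at $\mathbf e_1+\mathbf e_2$ now give $(2d+1)u(\mathbf e_1)\geq1$ and $(2d+1)u(\mathbf e_1+\mathbf e_2)\geq u(\mathbf e_1)$.
\end{proof}

The last lemma separates the two priors in the proof of Theorem \ref{thm2}, and uses the notation of that proof.

\begin{lemma}\label{separation}
Let $\cH\supset\cG$, and let the unit vector $g\in\cH$ be supported on the edges of direction $1$ and depend only on $x_1$. For every $\epsilon\in(0,1]$ there is an integer $w$, depending only on $\epsilon$, $d$ and $\Lambda$, with the following property. For all $m\geq8d\Lambda^2w$, all $D\geq2$ and every block medium,
\[
\sum_S\nu(F_S)\geq\frac{q_\epsilon^D}{8\Lambda^4}.
\]
\end{lemma}

\begin{proof}
Put $\delta=\epsilon/(\Lambda+\epsilon)$ and $\eta=1/(16d\Lambda^2)$, and take an integer $w\geq32d\Lambda^3/(\delta\eta^2)$. Fix a block medium $a$ and let $v=v_a$. Give $\cH$ the inner product $[u,u']=\sum_ea_eu_eu'_e$, so that $[v,u]=g^Tu$ for $u\in\cH$.

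\emph{Step 1: every block contributes with the same sign.} For a block $S$, define the operator $Q_S$ on $\cH$ by $[Q_Su,u']=\sum_{e\in S}a_eu_eu'_e$. It is self-adjoint for $[\cdot,\cdot]$, and $0\leq Q_S\leq1$. Let $\rho_S$ be the spectral measure of $v$ for $Q_S$. Replacing $t_S$ by $t$ changes the quadratic form to $[(1+(t/t_S-1)Q_S)u,u]$. Hence
\[
F_S(t)=\big[v,(1+(t/t_S-1)Q_S)^{-1}v\big]=\rho_S(\{0\})+\int_{(0,1]}\frac{t_S}y\,\frac{\rho_S(dy)}{t+s(y)},\qquad s(y)=\frac{t_S(1-y)}y .
\]
By \eqref{cheb} and \eqref{nu}, for every $s\geq0$,
\[
\int\frac{\nu(dt)}{t+s}=\frac{4\sum_{l\text{ odd}}q_s^{lD}}{\sqrt{(1+s)(\Lambda+s)}}\geq\frac{4q_s^D}{\Lambda+s}>0 .
\]
The measure $\nu$ annihilates constants. Also $t_S/y\geq1$, and $s(y)\leq\epsilon$ when $y\geq1-\delta$. Writing $r_S=\rho_S([1-\delta,1])$, we conclude that
\begin{equation}
\nu(F_S)\geq\frac{4q_\epsilon^D}{\Lambda+\epsilon}\,r_S\geq\frac{2q_\epsilon^D}\Lambda\,r_S.\label{step1}
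\end{equation}

\emph{Step 2: opening a crack.} Let $S$ be the block \eqref{block}. On $\mathbb Z_m^{d-1}$ define $\phi(x')=\min\{1,\mathrm{dist}_\infty(x',U^c)/(\eta w)\}$, with $\phi=1$ if $d=1$. Then $\phi=1$ on all but a fraction $2d\eta$ of $U$. Let
\[
\Psi(x_1+i,x')=\phi(x')\Big(1-\frac{i-1}w\Big),\qquad1\leq i\leq w,
\]
let $\Psi=0$ elsewhere, and put $\theta=\nabla\Psi\in\cH$. On $S$ we have $\theta=\phi$. Off $S$, the vector $\theta$ has at most $2dw^d$ nonzero entries, each at most $1/(\eta w)$ in absolute value. With $n=w^{d-1}$, this gives
\[
[Q_S\theta,\theta]\leq\Lambda n,\qquad[(1-Q_S)\theta,\theta]\leq\frac{2d\Lambda n}{\eta^2w}\leq\frac{\delta n}{16\Lambda^2}.
\]
Let $P$ be the spectral projection of $Q_S$ on $[1-\delta,1]$. Then $1-P\leq(1-Q_S)/\delta$, and $Q_S^2\leq Q_S$. Since $t_S\geq1$, the Cauchy--Schwarz inequality yields
\begin{align}
\Big|\sum_{e\in S}\theta_ev_e\Big|\leq|[Q_Sv,\theta]|&\leq|[Q_SPv,\theta]|+|[Q_Sv,(1-P)\theta]|\nonumber\\
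&\leq\sqrt n\Big\{(\Lambda r_S)^{1/2}+\frac{[Q_Sv,v]^{1/2}}{4\Lambda}\Big\}.\label{step2}
\end{align}

\emph{Step 3: summing over the blocks.} Let $\Phi_e$ be the value of the cutoff $\phi$ on an edge $e$ belonging to a block, and let $\Phi_e=0$ on the other edges. The vector $g$ has a constant value $g_S$ on each block, and $\sum_Sng_S^2\leq1$. Also $\sum_S[Q_Sv,v]\leq[v,v]=F(a)\leq1$. Multiply \eqref{step2} by $|g_S|$, sum over $S$, and apply the Cauchy--Schwarz inequality. This gives
\[
\Big|\sum_e\Phi_eg_ev_e\Big|\leq\Big(\Lambda\sum_Sr_S\Big)^{1/2}+\frac1{4\Lambda}.
\]
For each value of $x_1$, the fraction of the edges of direction $1$ with $\Phi_e\neq1$ is at most $2d\eta+dw/m\leq1/(4\Lambda^2)$. Since $g$ depends only on $x_1$ and $\|v\|\leq1$, it follows that
\[
\sum_e\Phi_eg_ev_e\geq g^Tv-\frac1{2\Lambda}\geq\frac1{2\Lambda}.
\]
The last two displays give $\sum_Sr_S\geq1/(16\Lambda^3)$. Together with \eqref{step1}, this proves the lemma.
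\end{proof}

\end{document}
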